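\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of Mirzakhani's estimates for the growth of Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In this note, we give a short proof of Mirzakhani's theorem on ratios of Weil-Petersson volumes in large genus. For $2g-2+n>0$, let $V_{g,n}$ be the Weil-Petersson volume of the moduli space $\mathcal{M}_{g,n}$ of genus $g$ hyperbolic surfaces with $n$ cusps. The recursions that determine these numbers are quadratic. The difficulty in using them as $g\to\infty$ is to show that the quadratic terms, which come from cutting a surface into two pieces, are small. We control all of these terms by one inequality, which has an inductive proof of a few lines.

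\medskip
\noindent
{\bf Notation.} We write $f_1=O(f_2)$ if $|f_1|\leq Cf_2$, and $f_1\asymp f_2$ if also $f_2=O(f_1)$. The constant $C$ may depend on the number of cusps, but on nothing else.

\subsection{}
\noindent
{\bf Results.} The following statement was predicted by Zograf \cite{Z} and is the main theorem of \cite{M3} (Theorem 1.2 there).

\begin{theo}[Mirzakhani]\label{main}
Fix $n\geq 0$. As $g\to\infty$,
$$\frac{V_{g,n+1}}{2g\,V_{g,n}}=4\pi^2+O\left(\frac1g\right)
\qquad\mbox{and}\qquad
\frac{V_{g,n}}{V_{g-1,n+2}}=1+O\left(\frac1g\right).$$
\end{theo}

We start from the same three exact recursions as \cite{M3}, recalled in \S\ref{rec}, and we quote no estimate of any kind. The proof rests on two observations.

\medskip
\noindent
{\bf I): The error term is a sum of nonnegative terms.}
Mirzakhani's recursion expresses $V_{g,n+1}$ through certain numbers $T_m\geq0$ built from simpler surfaces. When it is substituted into the dilaton equation, the alternating signs of that equation disappear, and we are left with
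\begin{equation}\label{error}
4\pi^2(2g-2+n)V_{g,n}-V_{g,n+1}=\sum_{m\geq1}2^{1-2m}\zeta(2m)\,T_m .
\end{equation}
Positivity then places $V_{g,n+1}/V_{g,n}$ between $\pi^2(7g-7+3n)$ and $\pi^2(8g-8+4n)$, before any quadratic term has been estimated (\S\ref{basic}).

\medskip
\noindent
{\bf II): The most unbalanced splitting is the largest.}
These two bounds are close enough for an induction on the KdV equation to give
\begin{equation}\label{product}
V_{i,2}\,V_{j,2}\leq V_{1,2}\,V_{i+j-1,2}\qquad\mbox{for all } i,j\geq1
\end{equation}
(\S\ref{prod}). It follows that $T_m=O(mV_{g,n})$, and Theorem \ref{main} can be read off from (\ref{error}) and the KdV equation (\S\ref{end}).

\subsection{}
\noindent
{\bf Notes and remarks.}
\begin{itemize}
\item In \cite{M3} (we refer throughout to the arXiv version), the quadratic terms are handled by Lemma 3.3. That lemma is an inequality for intersection numbers with arbitrary multi-indices, and its proof is a sketched induction which expands both sides and matches the terms. Mirzakhani and Zograf \cite{MZ} start from Theorem \ref{main} and refine it to a full asymptotic expansion.

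\item The closest recent argument is that of Liu and Xu \cite[\S\S3--5]{LX3}, who reprove the ratio estimates for a family of spectral curves. They first bound the volumes factorially by comparison with a cubic curve, for which the recursion reduces to Painlev\'e I. They then estimate the quadratic terms twice: coarsely, to get the first ratio, and again through a binomial convolution, to get the second. Wang et al.\ \cite{W+} obtain asymptotics uniform in $n$, beginning with a comparison to a solvable model. Both papers prove much more than Theorem \ref{main}.

\item The proof below needs no comparison model and no a priori bound on the size of $V_{g,n}$. Its one induction concerns the single sequence $V_{g,2}$, and the case $n=0$ requires no separate treatment.

\item Several ingredients are due to others. The choice of the three recursions, the monotonicity argument of Lemma \ref{mono}, and the passage from the KdV equation to the second ratio are Mirzakhani's \cite{M3}; see also \cite{LX2}. The lower bound $\pi^2(7g-7+3n)$ was obtained by algebro-geometric methods by Schumacher and Trapani \cite{ST}. Identity (\ref{error}) amounts to evaluating Mirzakhani's recursion at the boundary length $2\pi i$, a substitution considered by Do and Norbury \cite{DN}. What we add is the use of its positivity, and the inequality (\ref{product}).
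\end{itemize}

\noindent
{\bf Question.} Is the whole sequence $V_{1,2},V_{2,2},V_{3,2},\ldots$ log-convex? This would strengthen (\ref{product}).

\section{Background and notation}\label{BN}
This section contains everything that we take from the literature.

\subsection{}
\noindent
{\bf Intersection pairings.}
Let $\omega$ be the Weil-Petersson class on $\overline{\mathcal{M}}_{g,n}$, and let $\psi_1,\ldots,\psi_n$ be the first Chern classes of the cotangent lines at the marked points. For ${\bf d}=(d_1,\ldots,d_n)$, put $d_0=3g-3+n-\sum_{i=1}^n d_i$ and
$$[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}=\frac{\prod_{i=1}^n4^{d_i}(2d_i+1)!!}{d_0!}
\int_{\overline{\mathcal{M}}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\,\omega^{d_0}.$$
We set the bracket equal to zero if $2g-2+n\leq0$ or if one of $g,d_0,\ldots,d_n$ is negative. The brackets are symmetric in $d_1,\ldots,d_n$ and nonnegative \cite{M1,M2}, and $[\tau_0^n]_{g,n}=V_{g,n}$. Integrals are taken in the orbifold sense, so the nonzero brackets with $2g-2+n=1$ are
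\begin{equation}\label{initial}
[\tau_0^3]_{0,3}=1,\qquad[\tau_0]_{1,1}=\frac{\pi^2}{12},\qquad[\tau_1]_{1,1}=\frac12 .
\end{equation}

\subsection{}\label{rec}
\noindent
{\bf Recursive formulas.}
Let $a_m=(1-2^{1-2m})\zeta(2m)$ for $m\geq0$, so that $a_0=1/2$, and let $a_m=0$ for $m<0$. We will use Euler's expansions
\begin{equation}\label{euler}
\sum_{m\geq0}a_mz^{2m}=\frac{\pi z}{2\sin\pi z},\qquad
\sum_{m\geq1}\zeta(2m)z^{2m}=\frac{1-\pi z\cot\pi z}{2}.
\end{equation}

\noindent
{\bf I} (KdV equation){\bf.} For $g\geq1$,
$$[\tau_1\tau_0]_{g,2}=V_{g-1,4}+6\sum_{i=1}^{g-1}V_{i,2}\,V_{g-i,2}.$$

\noindent
{\bf II} (dilaton equation){\bf.} For $n\geq 0$ and $2g-2+n>0$,
$$4\pi^2(2g-2+n)V_{g,n}=\sum_{k\geq1}c_k\,[\tau_k\tau_0^n]_{g,n+1},
\qquad c_k=(-1)^{k-1}\frac{2k\,\pi^{2k}}{(2k+1)!}.$$

\noindent
{\bf III} (Mirzakhani's recursion){\bf.} For $n\geq0$, $2g-2+n>0$ and $k,d_1,\ldots,d_n\geq0$,
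$$[\tau_k\tau_{d_1}\cdots\tau_{d_n}]_{g,n+1}=\sum_{m\geq0}a_{m-k}\,T_m({\bf d}),$$
where
\begin{align*}
T_m({\bf d})={}&8\sum_{j=1}^n(2d_j+1)\Big[\tau_{d_j+m-1}\prod_{i\neq j}\tau_{d_i}\Big]_{g,n}
+16\sum_{r+s=m-2}\Big[\tau_r\tau_s\prod_{i=1}^n\tau_{d_i}\Big]_{g-1,n+2}\\
&+16\sum_{r+s=m-2}\ \sum_{\substack{g_1+g_2=g\\ I\amalg J=\{1,\ldots,n\}}}
\Big[\tau_r\prod_{i\in I}\tau_{d_i}\Big]_{g_1,|I|+1}\Big[\tau_s\prod_{i\in J}\tau_{d_i}\Big]_{g_2,|J|+1}.
\end{align*}
The numbers $T_m({\bf d})$ are nonnegative, vanish for large $m$, and do not depend on $k$. We write $T_m=T_m(0,\ldots,0)$, the pair $(g,n)$ being understood. In particular,
\begin{equation}\label{T01}
T_0=0,\qquad T_1=8nV_{g,n}.
\end{equation}

\noindent
{\bf References.}
\begin{itemize}
\item Formula ({\bf I}) is a consequence of the Witten-Kontsevich theorem \cite{Wi,Ko}; see \cite[Proposition 3.3]{LX1}. Formula ({\bf II}) is the coefficient form of the second equation in \cite[Theorem 2]{DN}. Formula ({\bf III}) is the coefficient form of the recursion in \cite{M1}.
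\item All three appear with these constants in \cite[\S2]{MZ}, as (Ia), (II) and (III). Our index $m$ is $l+d_1$ there.
\end{itemize}

\noindent
{\bf Remark.} For $(g,n)=(1,1)$ the nonzero terms are $T_1=2\pi^2/3$ and $T_2=20$. Since $a_1=\pi^2/12$ and $a_2=7\pi^4/720$, formula ({\bf III}) gives
\begin{equation}\label{V12}
V_{1,2}=\pi^4/4 .
\end{equation}

\section{Asymptotic behavior of the volume ratios}\label{Asym}

\subsection{}\label{basic}
\noindent
{\bf Basic estimates.}
For $m\geq1$ we have the alternating series $a_m=1-4^{-m}+9^{-m}-\cdots$, and $9^{-m}\leq\frac34\,4^{-m}$. Therefore
\begin{equation}\label{am}
1-4^{-m}\leq a_m\leq1-4^{-m-1},
\end{equation}
and this holds for $m=0$ as well. So the sequence $a_m$ is nondecreasing, and $1/2\leq a_m\leq 1$ for $m\geq0$.

\begin{lemm}\label{mono}
If $2g-2+n>0$, then
$$[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}\leq V_{g,n}\qquad\mbox{and}\qquad V_{g,n+1}\leq2\,[\tau_1\tau_0^n]_{g,n+1}.$$
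\end{lemm}

\begin{proof}
The right side of ({\bf III}) is nonincreasing in $k$. By symmetry, a bracket is nonincreasing in each of its indices; for the brackets not covered by ({\bf III}) this is seen in (\ref{initial}). This gives the first inequality. The second follows from ({\bf III}), because $T_0=0$ and $a_m\leq2a_{m-1}$ for $m\geq1$.
\end{proof}

\begin{lemm}\label{zeta}
If $2g-2+n>0$, then
$$V_{g,n+1}=\sum_{m\geq1}(1-2^{1-2m})\zeta(2m)\,T_m,\qquad
4\pi^2(2g-2+n)V_{g,n}=\sum_{m\geq1}\zeta(2m)\,T_m .$$
In particular, $(\ref{error})$ holds.
\end{lemm}

\begin{proof}
The first formula is ({\bf III}) with $k=0$ and ${\bf d}=0$. For the second, substitute ({\bf III}) into ({\bf II}). The coefficient of $T_m$ is $\sum_kc_ka_{m-k}$, which is the coefficient of $z^{2m}$ in
$$\sum_{k\geq1}c_kz^{2k}\cdot\sum_{l\geq0}a_lz^{2l}
=\left(\frac{\sin\pi z}{\pi z}-\cos\pi z\right)\frac{\pi z}{2\sin\pi z}
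=\frac{1-\pi z\cot\pi z}{2}.$$
By (\ref{euler}), this is $\zeta(2m)$ for $m\geq1$.
\end{proof}

\begin{coro}\label{cusp}
If $2g-2+n>0$, then
$$\pi^2(7g-7+3n)\leq\frac{V_{g,n+1}}{V_{g,n}}\leq\pi^2(8g-8+4n).$$
\end{coro}

\begin{proof}
The right side of (\ref{error}) is nonnegative, which is the upper bound. The factor $2^{1-2m}$ equals $1/2$ for $m=1$ and is at most $1/8$ for $m\geq2$. Hence, by Lemma \ref{zeta} and (\ref{T01}), the right side of (\ref{error}) is at most
$$\frac18\sum_{m\geq1}\zeta(2m)T_m+\frac38\,\zeta(2)T_1
=\frac{\pi^2}{2}(2g-2+n)V_{g,n}+\frac{\pi^2}{2}\,nV_{g,n}=\pi^2(g-1+n)V_{g,n}.$$
This is the lower bound.
\end{proof}

\subsection{}\label{prod}
\noindent
{\bf Products of volumes.}
For $g\geq1$, let
$$w_g=V_{g,2},\qquad\rho_g=w_{g+1}/w_g .$$
The next lemma bounds $\rho_g/g^2$ between two constants whose quotient is less than $4$. Consequently $\rho_h\leq\rho_{h'}$ whenever $h'\geq2h$, and this weak form of log-convexity is all that (\ref{product}) requires.

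\begin{lemm}\label{key}
For every $g\geq1$,
$$49\pi^4g^2\leq\rho_g\leq195\pi^4g^2,$$
and $w_iw_j\leq w_1w_g$ whenever $i,j\geq1$ and $i+j=g+1$.
\end{lemm}

\begin{proof}
By Lemma \ref{mono} and ({\bf I}) in genus $g+1$,
\begin{equation}\label{sandwich}
V_{g,4}\leq w_{g+1}\leq2V_{g,4}+12\sum_{i=1}^{g}w_iw_{g+1-i}.
\end{equation}
By Corollary \ref{cusp} with $n=2$ and $n=3$,
\begin{equation}\label{four}
\pi^4(7g-1)(7g+2)\leq V_{g,4}/w_g\leq\pi^4\,8g(8g+4).
\end{equation}
The two left inequalities give $\rho_g\geq49\pi^4g^2$ for all $g\geq1$.

We prove the remaining claims by induction. Let $g\geq1$, and assume that $\rho_h\leq195\pi^4h^2$ for $1\leq h<g$; for $g=1$ this assumes nothing. Let $i+j=g+1$ with $1\leq i\leq j$. If $1\leq h\leq i-1$, then $h<g$ and $h+j-1\geq2h$, so
$$\rho_h\leq195\pi^4h^2<49\pi^4(2h)^2\leq\rho_{h+j-1}.$$
Multiplying over these $h$, we get $w_i/w_1\leq w_g/w_j$, that is, $w_iw_j\leq w_1w_g$. By (\ref{V12}), each of the $g$ products in (\ref{sandwich}) is therefore at most $\pi^4w_g/4$. Together with (\ref{four}), this gives
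$$\rho_g\leq\pi^4\big(16g(8g+4)+3g\big)=\pi^4(128g^2+67g)\leq195\pi^4g^2,$$
and the induction is complete.
\end{proof}

\begin{coro}\label{Tm}
Fix $n\geq0$. Then $T_m=O(m\,V_{g,n})$, uniformly in $g\geq2$ and $m\geq1$.
\end{coro}

\begin{proof}
Bounding each bracket in $T_m$ by Lemma \ref{mono}, we have
$$T_m\leq8nV_{g,n}+16m\bigg(V_{g-1,n+2}+\sum_{\substack{g_1+g_2=g\\ I\amalg J=\{1,\ldots,n\}}}V_{g_1,|I|+1}V_{g_2,|J|+1}\bigg).$$
For fixed $l\geq 0$, Corollary \ref{cusp} gives $V_{h,l}\asymp h^{l-2}w_h$ for all $h\geq1$ with $(h,l)\neq(1,0)$. Since $w_g\asymp g^2w_{g-1}$ by Lemma \ref{key}, it follows that
$$V_{g-1,n+2}\asymp g^nw_{g-1}\asymp V_{g,n}.$$
There are $2^n(g-1)$ products with $g_1,g_2\geq1$. For these, $w_{g_1}w_{g_2}\leq w_1w_{g-1}$ and $g_1g_2\geq g-1$, so
$$V_{g_1,|I|+1}V_{g_2,|J|+1}\asymp\frac{g_1^{|I|}g_2^{|J|}}{g_1g_2}\,w_{g_1}w_{g_2}
\leq\frac{g^n\,w_1w_{g-1}}{g-1}=O\left(\frac{V_{g,n}}{g-1}\right).$$
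There are $2^n$ products with $g_1=0$. Such a product vanishes unless $|I|\geq2$. In that case $|J|+1<n$, so the product is $O(V_{g,|J|+1})=O(V_{g,n})$. The case $g_2=0$ is symmetric.
\end{proof}

\subsection{}\label{end}
\noindent
{\bf The ratios.}
Parts (b) and (c) below are Theorem \ref{main}. With part (a), they make up \cite[Theorem 3.5]{M3}.

\begin{theo}\label{final}
Fix $n\geq0$. Uniformly in $g\geq2$ and $k\geq1$:
\begin{itemize}
\item[{\bf (a)}] $[\tau_k\tau_0^n]_{g,n+1}/V_{g,n+1}=1+O(k^2/g)$;
\item[{\bf (b)}] $V_{g,n+1}/(2gV_{g,n})=4\pi^2+O(1/g)$;
\item[{\bf (c)}] $V_{g,n}/V_{g-1,n+2}=1+O(1/g)$.
\end{itemize}
\end{theo}

\begin{proof}
(a) By (\ref{am}), $0\leq a_m-a_{m-k}\leq\min(1,4^{k-m})$. Hence ({\bf III}) and Corollary \ref{Tm} give
$$V_{g,n+1}-[\tau_k\tau_0^n]_{g,n+1}=\sum_{m\geq1}(a_m-a_{m-k})T_m=O(k^2V_{g,n}).$$
Moreover, $V_{g,n}=O(V_{g,n+1}/g)$ by Corollary \ref{cusp}.

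\medskip
(b) By Corollary \ref{Tm}, the right side of (\ref{error}) is $O\big(V_{g,n}\sum_m m4^{-m}\big)=O(V_{g,n})$. Divide (\ref{error}) by $2gV_{g,n}$.

\medskip
(c) By Lemma \ref{key}, the sum in ({\bf I}) is at most $(g-1)w_1w_{g-1}=O(V_{g,2}/g)$. So ({\bf I}), together with (a) for $k=n=1$, gives
$$V_{g-1,4}=V_{g,2}\big(1+O(1/g)\big).$$
Applying (b) $|n-2|$ times in each of the genera $g$ and $g-1$, we see that $V_{g,n}/V_{g,2}$ and $V_{g-1,n+2}/V_{g-1,4}$ are both of the form $(8\pi^2g)^{n-2}(1+O(1/g))$. Therefore
$$\frac{V_{g,n}}{V_{g-1,n+2}}=\frac{V_{g,2}}{V_{g-1,4}}\big(1+O(1/g)\big)=1+O(1/g),$$
as claimed.
\end{proof}

\end{document}
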